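\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A sharp random Poincar\'e--Birkhoff theorem]
{The random Poincar\'e--Birkhoff theorem for all twist maps,
with a sharp density bound}
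\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every stationary ergodic area-preserving twist homeomorphism of the strip
has, almost surely, a positive density of fixed points. If they are isolated,
both signs of the index occur with positive density. No regularity, isotopy,
moment or monotonicity assumption is needed. We give an explicit lower bound
for the density, whose constant is optimal for ${\rm C}^1$ maps, and we treat
each individual almost periodic twist.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Poincar\'e--Birkhoff Theorem \cite{Bi,BN} provides two fixed points per
period for a periodic area-preserving homeomorphism of
$\cS:=\bR\times[-1,1]$ which moves the boundary lines in opposite directions.
Pelayo and Rezakhanlou \cite{PR1} replaced periodicity by stationarity. Their
main theorem gives infinitely many fixed points, almost surely, for a random
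twist diffeomorphism which has a finite second moment, has uniformly bounded
derivatives, and is joined to the identity by a regular normalized stationary
isotopy. For monotone twists it gives fixed points of two types. They also
compute the density of fixed points of a monotone twist, under the hypotheses
of the Rice formula. Their sequel \cite{PR2} studies densities for stationary
symplectic maps of $\bR^{2d}$ with a classical generating function. We know
of no later improvement of the theorem on the strip.

The classical theorem assumes only area preservation and boundary twisting.
We show that the random theorem needs nothing more, and we determine how many
fixed points these two conditions force.

\subsection{Set up}
An \emph{area-preserving twist}, or simply a \emph{twist}, is a homeomorphism
$F=(Q,P)\colon\cS\to\cS$ which preserves Lebesgue measure and satisfies
\[
P(q,\pm1)=\pm1,\qquad \pm\big(Q(q,\pm1)-q\big)>0\qquad(q\in\bR).
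\]
The maps $Q(\cdot,\pm1)$ have no fixed points, so they are increasing and $F$
preserves orientation. Let $\cT$ be the space of twists with the topology of
locally uniform convergence. The group $\bR$ acts on it by
\[
\tau_aF(q,p):=F(q+a,p)-(a,0).
\]
A \emph{random twist} is a random element of $\cT$ whose law is
$\tau$-invariant and ergodic.

\subsection{Definitions}
We write $\Fix F$ for the fixed point set, and $\Fix_+F$, $\Fix_-F$ for the
sets of isolated fixed points of positive and of negative index.

\begin{definition}
The \emph{density} of $Z\subset\cS$ is the limit, when it exists,
\[
\den Z:=\lim_{\ell\to\infty}\frac1{2\ell}\,
\#\{(q,p)\in Z : |q|\leq\ell\}\in[0,\infty].
\]
\end{definition}

\begin{definition}
The \emph{slip} and the \emph{width} of a twist $F$ at $q$ are
\[
s(q):=\min\{|P(q,p)-p| : Q(q,p)=q\},\qquad
M(q):=\max_p|Q(q,p)-q|.
\]
\end{definition}

By boundary twisting the minimum is over a nonempty set. The function $s$ is
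lower semicontinuous, takes values in $[0,2]$, and vanishes exactly at the
abscissas of fixed points.

\begin{definition}
A twist $F$ is \emph{recurrent} if $\{a:\tau_aF\in\cU\}$ is unbounded for
each neighborhood $\cU$ of $F$. It is \emph{uniformly recurrent} if each of
these sets meets all intervals of some length (depending on $\cU$).
\end{definition}

\subsection{Theorems}

\begin{theoremL}\label{A}
For every random twist, $\den\Fix F$ is almost surely equal to a constant in
$(0,\infty]$. More precisely, one of the following has probability one:
\begin{enumerate}[{\rm(1)}]
\item the non-isolated fixed points have positive density, and
$\den\Fix F=\infty$;
\item all fixed points are isolated, and $\den\Fix_+F\geq\den\Fix_-F>0$.
\end{enumerate}
If $F$ is almost surely ${\rm C}^1$, then the fixed points with
$\tr{\rm D}F\geq2$ and those with $\tr{\rm D}F\leq2$ both have positive
density almost surely.
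\end{theoremL}

\begin{theoremL}\label{B}
For a random twist let
\[
\delta:=\sup_{t>0}\frac1{4t}\,\bE\big[s(0)\,\mathbf 1_{\{M(0)\leq t\}}\big].
\]
Almost surely $\den\Fix F\geq\delta$. If $F$ is almost surely ${\rm C}^1$
near each of its fixed points, then almost surely
\begin{equation}\label{sharp}
\den\Fix F\geq2\delta,\qquad\text{and in case {\rm(2)}}\quad
\den\Fix_\pm F\geq\delta.
\end{equation}
The constants in \eqref{sharp} are optimal, even among smooth periodic
monotone twists.
\end{theoremL}

For instance, a ${\rm C}^1$ random twist with $|Q-q|\leq t$ has at least
$\bE s(0)/(2t)$ fixed points per unit length. We have $\delta>0$ unless,
almost surely, every vertical segment $\{q\}\times[-1,1]$ contains a fixed
point. Theorems \ref{A} and \ref{B} come from two deterministic statements.

\begin{theoremL}\label{C}
A recurrent twist $F$ has infinitely many fixed points. If they are all
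isolated, then $\Fix_+F$ and $\Fix_-F$ are infinite. If in addition $F$ is
uniformly recurrent, there is $\ell$ such that both sets meet every rectangle
$[a,a+\ell]\times[-1,1]$.
\end{theoremL}

\begin{theoremL}\label{D}
Let $F$ be any twist, and let $a<m<b$ satisfy
\begin{equation}\label{window}
\int_a^m s(q)\dd q>2M(m),\qquad \int_m^b s(q)\dd q>2M(m).
\end{equation}
Then $F$ has a fixed point in $R:=[a,b]\times[-1,1]$. If there are finitely
many fixed points in $R$ and $F$ is ${\rm C}^1$ near each, then one of them
has negative index.
\end{theoremL}

\begin{remark}
Theorem \ref{A} contains the main theorem of \cite{PR1}, with two points of
interpretation. First, the arXiv version of \cite{PR1} describes the two types
by the sign of the eigenvalues, while its proof distinguishes them by the sign
of $\tr{\rm D}F-2$. We follow the proof, since the shear $(q+p,p)$ has no
negative eigenvalues. Second, if strict twisting is required only almost
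surely for each $q$, a realization may have points where $Q(q,\pm1)-q$ touches
zero. These are fixed points of trace $2$, and if they occur they have
positive density by \eqref{erg} below.
\end{remark}

\begin{remark}
If $F-{\rm id}$ is quasi-periodic or almost periodic in $q$, then $F$ is
uniformly recurrent. Thus Theorem \ref{C} applies to $F$ itself, whereas
\cite{PR1} applies to almost every element of its hull. Recurrence cannot be
dropped: the time-one map of $\dot q=2p\,h(q)$, $\dot p=(1-p^2)h'(q)$, with
$h=2+\tanh$, is a twist without fixed points.
\end{remark}

\begin{remark}
We do not prove \eqref{sharp} for maps which fail to be ${\rm C}^1$ near their
fixed points. For those our bound $\delta$ is within a factor $2$ of the best
possible.
\end{remark}

Section \ref{s:gen} prepares the proof of Theorem \ref{D}, which is given in
Section \ref{s:D}. It uses Chaperon's generating functions \cite{Ch} and
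Viterbo's minimax values \cite{Vi}. Unlike \cite{PR1}, we build them for a
compact piece of one realization, which is why no stationary isotopy is
needed. Section \ref{s:rec} proves Theorem \ref{C}. It combines Birkhoff's
device of a vertical shift \cite{Bi} with Franks' use of Brouwer's lemma
\cite{Fr}. Attention to the set $\{Q=q\}$ goes back to Poincar\'e. Section
\ref{s:ran} proves Theorems \ref{A} and \ref{B}. The facts (T1)--(T5) from
plane topology that we use are stated in the Appendix.

\section{Calculus of generating functions}\label{s:gen}

\subsection{Minimax values}
Let $X$ be a point or a circle, and let $B$ be a nondegenerate quadratic form
of index $\nu$ on $\bR^N$. Consider ${\rm C}^2$ functions $E(x,v)$ on
$X\times\bR^N$ such that $\partial_v(E-B)$ is bounded. Their critical sets are
compact. For $r_0$ very negative,
\[
H_{\nu+\dim X}\big(X\times\bR^N,\{E\leq r_0\};\bZ_2\big)\cong\bZ_2.
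\]
Let $c(E)$ be the infimum of those $r$ for which the generator is represented
in $\{E\leq r\}$. The following properties are standard; see \cite{Vi} and
\cite[Chapter 8]{MW}.
\begin{enumerate}[(M1)]
\item $c(E)$ is a critical value. If it is an isolated critical value with
finitely many critical points, then one of them has a nonzero critical group
(local homology) in degree $\nu+\dim X$.
\item $c(E)\geq c(E(x,\cdot))$ for each $x\in X$, with equality if $E$ does
not depend on $x$.
\item Let $E_t$, $t_0\leq t\leq t_1$, be a ${\rm C}^2$ family with
$\partial_v(E_t-B)$ and $\partial_tE_t/(1+|v|)$ uniformly bounded. Then
$c(E_t)$ is continuous in $t$. If $\partial_tE_t\leq\kappa$ at all critical
points of all $E_t$, then $c(E_{t_1})\leq c(E_{t_0})+\kappa(t_1-t_0)$.
\end{enumerate}
Property (M3) needs no higher smoothness. Indeed, for $\kappa'>\kappa$ and
large $C$ one has $\partial_tE_t-C|\nabla E_t|^2\leq\kappa'$ everywhere, so
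the flow of $-C\nabla E_t$ carries $\{E_{t_0}\leq r\}$ into
$\{E_{t_1}\leq r+\kappa'(t_1-t_0)\}$.

\subsection{Generating functions}
Call a diffeomorphism $(q,p)\mapsto(q',p')$ of $\bR^2$ \emph{elementary} if
\begin{equation}\label{elem}
q'=q+\partial_2w(q,p'),\qquad p=p'+\partial_1w(q,p')
\end{equation}
for a compactly supported ${\rm C}^2$ function $w$ with $\|{\rm D}^2w\|<1$.
A compactly supported area-preserving diffeomorphism which is
${\rm C}^1$-close to the identity is elementary.

Let $\psi_1,\dots,\psi_n$ be elementary, with functions $w_1,\dots,w_n$. Let
$K\colon\bR\to\bR$ be smooth, and put
\begin{equation}\label{Phi}
\Phi:=T\circ\psi_n\circ\dots\circ\psi_1,\qquad T(q,p):=(q+K'(p),p).
\end{equation}
Set $\nu:=n-1$. Given $(q,P)$ and $\xi=(x_1,y_1,\dots,x_\nu,y_\nu)$, write
$q_0:=q$, $q_j:=q+x_j$ and $p_j:=P-\sum_{i\geq j}y_i$, so that $p_n=P$. Define
\begin{equation}\label{G}
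\cG(q,P,\xi):=K(P)+\sum_{j=1}^{\nu}x_jy_j+\sum_{j=1}^nw_j(q_{j-1},p_j),
\end{equation}
and $p:=p_1+\partial_1w_1(q,p_1)$. We have
\begin{equation}\label{fiber}
\partial_{x_j}\cG=p_{j+1}-p_j+\partial_1w_{j+1},\qquad
\partial_{y_j}\cG=x_j-\sum_{i\leq j}\partial_2w_i.
\end{equation}
The map $\Theta(q,P,\xi):=(q,p,\partial_\xi\cG)$ is a ${\rm C}^1$
diffeomorphism, because its value determines
$p_1,x_1,p_2,x_2,\dots,p_n$ successively, in a ${\rm C}^1$ way. Its Jacobian
has sign $(-1)^\nu$, as one sees in the region where all the $w_j$ vanish.
Comparing \eqref{fiber} with \eqref{elem}, we find that on
$\{\partial_\xi\cG=0\}$
\begin{equation}\label{gen}
\Phi(q,p)=(Q,P),\qquad \partial_q\cG=p-P,\qquad \partial_P\cG=Q-q,
\end{equation}
where $Q:=q_{n-1}+\partial_2w_n+K'(P)$. So the critical points of $\cG$
correspond bijectively to the fixed points of $\Phi$.

\begin{lemma}\label{index}
If an isolated critical point of $\cG$ has a nonzero critical group in degree
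$\nu+1$, then the corresponding fixed point $z$ of $\Phi$ has negative index.
\end{lemma}

\begin{proof}
We have $\nabla\cG\circ\Theta^{-1}(q,p,\zeta)=(Y(q,p,\zeta),\zeta)$, and by
\eqref{gen} $Y(\cdot,0)$ is $\Phi-{\rm id}$ rotated by a right angle. Hence
the Hessian of $\cG$ has nullity $\mu\leq2$, and the local degree of
$\nabla\cG$ is $(-1)^\nu\ind(\Phi,z)$.

Let $j$ be the Morse index and $C_k$ the critical groups. By the shifting
theorem \cite[Chapter 8]{MW}, either only $C_j$ is nonzero, or only
$C_{j+\mu}$ is nonzero, or $C_k=0$ unless $j<k<j+\mu$. Since $\mu\leq2$, the
only nonzero group is $C_{\nu+1}$. The local degree equals
$\sum_k(-1)^k\dim C_k$ (same reference), so
$\ind(\Phi,z)=-\dim C_{\nu+1}$.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{s:D}

Assume that $F$ has finitely many fixed points $z_i$ in $R$, possibly none,
and is ${\rm C}^1$ near each. We show that some $z_i$ has negative index,
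which proves both assertions.

By \eqref{window} and lower semicontinuity there are smooth functions
$\sigma_1,\sigma_2\geq0$, compactly supported in $(a,m)$ and $(m,b)$, with
equal integrals larger than $2M(m)$, and with $\sigma_i<s$ on
$\supp\sigma_i$. Integrating $\sigma_1-\sigma_2$ gives a smooth $g$,
compactly supported in $(a,b)$, such that
\begin{equation}\label{g}
g(m)>2M(m),\qquad |g'|<s\ \text{ on }\supp g'.
\end{equation}
Adding $g$ to a generating function will create no critical point, and yet
will change a minimax value. There are five steps.

\medskip\noindent\emph{Step} 1 (\emph{Extension to the plane}).
Let $R':=[a-1,b+1]\times[-1,1]$. Choose $\alpha\in\bR$ so that, for large $L$,
the parts of $[-L,L]\times[-1,1]$ lying to the left of $R'$ and to the left
of $F(R')-(\alpha,0)$ have the same area. The same then holds on the right.
The images under $F$ of vertical segments have area zero. So (T1), used on
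each side, extends $(F-(\alpha,0))|_{R'}$ to an area-preserving homeomorphism
of $[-L,L]\times[-1,1]$ which is the identity on the vertical edges. Use (T1)
again on $[-L,L]\times[1,2]$ and $[-L,L]\times[-2,-1]$, with the identity on
the three new edges, and extend by the identity.

We obtain a compactly supported area-preserving homeomorphism $\Psi$ of
$\bR^2$. It equals $F-(\alpha,0)$ on $R'$, and it preserves $\cS$ and each
half-plane $\{\pm p\geq1\}$.

\medskip\noindent\emph{Step} 2 (\emph{Approximation}).
We claim that $\Psi$ is a uniform limit of compositions $\Psi_k$ of elementary
maps, all equal to $\Psi$ on one neighborhood of the points $z_i$.

Choose a smooth compactly supported area-preserving diffeomorphism $H$ with
the same value and derivative as $\Psi$ at each $z_i$. Near $z_i$ the map
$H^{-1}\Psi$ has the form \eqref{elem}, for a ${\rm C}^2$ function whose
$2$-jet at $z_i$ vanishes. Cutting off these functions in small discs gives an
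elementary map $h$ equal to $H^{-1}\Psi$ near each $z_i$. Thus
$H^{-1}\Psi h^{-1}$ is supported in the interior of a surface $\Sigma$,
obtained from a large disc by removing small discs around the $z_i$. By (T2)
it is a uniform limit of smooth area-preserving diffeomorphisms $h_k$
supported in the interior of $\Sigma$. By (T3), $Hh_k$ is a composition of
elementary maps. Take $\Psi_k:=Hh_kh$.

\medskip\noindent\emph{Step} 3 (\emph{A strong shear outside the strip}).
Put $D:=\sup|\Psi-{\rm id}|+|\alpha|+1$, so that $D\geq M(m)+1$. By \eqref{g}
we may fix $\e\in(0,1)$ with
\begin{equation}\label{eps}
(2+\e)(M(m)+\e)+\e(D+b-a)<g(m).
\end{equation}
Let $K_0$ be smooth, with $K_0'$ zero on $[-1,1]$, strictly increasing on each
half-line $\{\pm p\geq1\}$, and with $K_0'(p)-p$ bounded. Let
$K(p):=\alpha p+\lambda K_0(p)$, and let $T$ be as in \eqref{Phi}.

We claim that for $\lambda$ large, and then $k$ large, the map
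$\Phi=(Q,P):=T\Psi_k$ has the following properties on $[a,b]\times\bR$:
\begin{enumerate}[(i)]
\item if $|Q-q|\leq D$, then $|P|<1+\e$;
\item if $Q-q=D$, then $|P-p|<\e$;
\item if $q=m$ and $M(m)+\e\leq Q-q\leq D$, then $P>1$;
\item if $Q=q\in\supp g'$, then $|P-p|>|g'(q)|$;
\item the fixed points of $\Phi$ are the $z_i$, and $\Phi=F$ near them.
\end{enumerate}

Consider first $T\Psi$ in place of $\Phi$. It equals $F$ on $R'$. Also
$Q-q=u+\lambda K_0'(P)$, where $u$ and $P$ do not depend on $\lambda$ and
$|u|\leq D-1$. Choose $\eta>0$ so that on the collars
$\{a\leq q\leq b,\ 1\leq\pm p\leq1+\eta\}$ we have
\[
\pm u>0,\qquad |P-p|<\e,\qquad |P|<1+\e.
\]
On the collars $\pm(Q-q)>0$. Beyond them $\pm K_0'(P)$ has a positive lower
bound, so $\pm(Q-q)>D$ there once $\lambda$ is large. Together with \eqref{g},
this gives (i)--(v) for $T\Psi$.

Now fix $\lambda$. Then $T\Psi_k\to T\Psi$ uniformly, and the points of
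$[a,b]\times\bR$ where $|Q-q|\leq D$ for some $k$ lie in one compact set. Each
of (i)--(iv) has a closed hypothesis and an open conclusion, so it holds for
large $k$. So does (v), since $T\Psi_k=F$ on a fixed neighborhood of the
$z_i$.

\medskip\noindent\emph{Step} 4 (\emph{Adding $g$ raises the minimax value}).
Let $\cG$ be the function \eqref{G} for $\Phi$. Put $v:=(P,\xi)$ and
$B(v):=\lambda P^2/2+\sum x_jy_j$, a form of index $\nu$. Both
$\partial_v(\cG-B)$ and $\partial_q\cG$ are bounded. Fold the circle onto
$[a,b]$ by
\[
\varphi(x):=\tfrac12(a+b)+\tfrac12(b-a)\cos x.
\]
For a function $E(q,v)$, write $\bar c(E)$ for the minimax value of
$E(\varphi(x),v)$, and $c_m(E)$ for that of $E(m,v)$.

Let $\cG_t:=\cG+t(1-P)$ for $0\leq t\leq D$. By \eqref{gen}, a point where
$\partial_v\cG_t=0$ corresponds to a point $(q,p)$ with $Q-q=t$. At such a
point $\partial_t\cG_t=1-P$ lies in $(-\e,2+\e)$ by (i). By (iii) it is
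negative if $q=m$ and $t\geq M(m)+\e$. Hence (M3) gives
\begin{equation}\label{two}
\bar c(\cG)\leq\bar c(\cG_D)+\e D,\qquad
c_m(\cG_D)\leq c_m(\cG)+(2+\e)(M(m)+\e).
\end{equation}
Next consider the family $\cG_D\big(m+r(\varphi(x)-m),v\big)$, $0\leq r\leq1$.
At its critical points $Q-q=D$, and its $r$-derivative there is
$(\varphi(x)-m)(p-P)$. By (ii), (M3) and (M2),
\begin{equation}\label{three}
\bar c(\cG_D)\leq c_m(\cG_D)+\e(b-a).
\end{equation}
Combining \eqref{eps}, \eqref{two}, \eqref{three} and (M2), we get
\begin{equation}\label{jump}
\bar c(\cG)<c_m(\cG)+g(m)=c_m(\cG+g)\leq\bar c(\cG+g).
\end{equation}

\medskip\noindent\emph{Step} 5 (\emph{Locating the critical point}).
For $\theta\in[0,1]$, the function $(\cG+\theta g)(\varphi(x),v)$ has critical
points of two kinds.

Those of the first kind have $\varphi(x)\in\{a,b\}$. Their values form the
compact set $W$ of critical values of $\cG(a,\cdot)$ and $\cG(b,\cdot)$, which
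does not depend on $\theta$. Each element of $W$ is a critical value of one of
the ${\rm C}^1$ functions $p\mapsto\cG(\Theta^{-1}(q,p,0))$, $q\in\{a,b\}$.
By Sard's theorem in one variable, $W$ has measure zero.

Those of the second kind have $q=\varphi(x)\in(a,b)$ and $\varphi'(x)\neq0$.
By \eqref{gen} they satisfy $Q=q$ and $P-p=\theta g'(q)$. By (iv),
$q\notin\supp g'$, so $g$ is constant near $q$. By (v), $(q,p)$ is one of the
$z_i$. In particular these critical points are finite in number.

By \eqref{jump} and continuity, there is $\theta$ with
$\bar c(\cG+\theta g)\notin W$. This is an isolated critical value, attained
only by points of the second kind. By (M1), one of them has a nonzero critical
group in degree $\nu+1$. Near it the function is $\cG$ plus a constant, up to
a change of variable. Lemma \ref{index} and (v) finish the proof. \qed

\section{Recurrent area-preserving twists}\label{s:rec}

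No differentiability is used in this section.

\subsection{Orbits crossing the strip}

\begin{lemma}\label{cross}
Let $F$ be a twist with isolated fixed points. Suppose that
$a_1<b_1<a_2<b_2$ and
\[
\int_{a_i}^{b_i}s(q)\dd q>2M(a_i)+2M(b_i),\qquad i=1,2.
\]
Then $\Fix_+F\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose continuous $\sigma_i\geq0$, compactly supported in $(a_i,b_i)$, with
$\sigma_i<s$ on $\supp\sigma_i$ and $\int\sigma_i>2M(a_i)+2M(b_i)$. Put
\[
\sigma:=\sigma_1-\sigma_2,\qquad V_\theta(q,p):=(q,p+\theta\sigma(q)),
\qquad G:=V_1F,
\]
and $R_i:=[a_i,b_i]\times[-1,1]$. The set $F(R_1)$ lies between the images of
the vertical sides of $R_1$, hence in
$[a_1-M(a_1),b_1+M(b_1)]\times[-1,1]$. Therefore
\begin{equation}\label{loss}
{\rm area}\{z\in R_1:F(z)\notin R_1\}\leq2M(a_1)+2M(b_1)<\int\sigma_1.
\end{equation}

The set $U:=\{-1\leq p<-1+\sigma_1(q)\}\subset R_1$ has area $\int\sigma_1$
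and is disjoint from $G(\cS)$. Let $U_n$ consist of the $z\in U$ with
$z,Gz,\dots,G^nz\in R_1$. Since $G$ is injective, the sets $G^nU_n$ are
disjoint subsets of $R_1$. So the orbit of almost every $z\in U$ leaves $R_1$,
and the set $\bigcup_nG^n(U_n\setminus U_{n+1})$ of last points before leaving
has area $\int\sigma_1$. By \eqref{loss}, one such last point $y$ has
$F(y)\in R_1$. Thus $u_+:=G(y)$ lies above the strip. If $z\in U$ is the
starting point of its orbit, then $u_-:=V_1^{-1}z$ lies below the strip. Both
$u_\pm$ have abscissas in $(a_1,b_1)$, and the $G$-orbit of $V_1u_-$ runs in
$\cS$ until it reaches $u_+$.

The same argument in $R_2$, with top and bottom exchanged, gives points $v_+$
above and $v_-$ below the strip, with abscissas in $(a_2,b_2)$, such that the
$G$-orbit of $V_1v_+$ runs in $\cS$ until it reaches $v_-$.

Extend $F$ to a homeomorphism $\hat F$ of $\bR^2$ as follows. For $p\geq1$ set
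\[
\hat F(q,p):=\big((1-\beta(p))\,Q(q,1)+\beta(p)(q+d),\ h(p)\big).
\]
Here $d>0$ is the abscissa of $v_+-u_+$. The continuous function $\beta$ has
values in $[0,1]$, vanishes at $1$, and equals $1$ at the height of $u_+$. The
homeomorphism $h$ of $[1,\infty)$ sends the height of $u_+$ to that of $v_+$.
So $\hat F(u_+)=v_+$, and all points with $p\geq1$ move strictly to the right.
In the same way we arrange that $\hat F(v_-)=u_-$ and that all points with
$p\leq-1$ move strictly to the left.

Now $u_+$ is a non-fixed periodic point of $V_1\hat F$. By (T4) some Jordan
curve $\gamma$ has index $1$ for $V_1\hat F$. For $\theta\in[0,1]$, a fixed
point of $V_\theta\hat F$ lies in $\cS$ and satisfies $Q=q$ and
$P-p=-\theta\sigma(q)$. Since $|\sigma|<s$ on $\supp\sigma$, we get
$\Fix(V_\theta\hat F)=\Fix F$ for all $\theta$. Hence $\gamma$ has index $1$
for $\hat F$, and it encloses a point of $\Fix_+F$.
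\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that all fixed points are isolated. After a translation, there
are $r,\kappa>0$ such that $|F-{\rm id}|\geq2\kappa$ on $[-r,r]\times[-1,1]$.
Let $\cU$ be the set of twists differing from $F$ by less than $\kappa$ on
this rectangle, and let $A:=\{a:\tau_aF\in\cU\}$. For $a\in A$,
\[
s\geq\kappa\ \text{ on }[a-r,a+r],\qquad M(a)\leq M(0)+\kappa.
\]
The vector $F-{\rm id}$ has constant direction on each boundary line. For
$a\in A$, a linear homotopy shows that it turns by the same angle along
$\{a\}\times[-1,1]$ as along $\{0\}\times[-1,1]$. Hence
\begin{equation}\label{euler}
\sum_{z\in\Fix F\cap([a',a'']\times[-1,1])}\ind(F,z)=0
\qquad\text{for }a'<a''\text{ in }A.
\end{equation}

Since $A$ is unbounded, there are two disjoint intervals with endpoints in $A$
on each of which $\int s>4(M(0)+\kappa)$. Lemma \ref{cross} gives a point of
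$\Fix_+F$. Let $\gamma$ be a small circle around it. Shrink $\cU$, and
accordingly $A$, so that $\gamma$ has positive index for every twist in $\cU$.

For each $a\in A$ the circle $\gamma+(a,0)$ encloses a point of $\Fix_+F$. If
this circle lies between the verticals over $a',a''\in A$, then by
\eqref{euler} so does a point of $\Fix_-F$. As $A$ is unbounded, there are
infinitely many disjoint intervals $[a',a'']$ of this kind. If $F$ is
uniformly recurrent, every sufficiently long interval contains one.
\end{proof}

\section{Area-preserving random twists}\label{s:ran}

\subsection{Fixed points}
Let $Z=Z(F)$ be one of the sets of fixed points considered in the
Introduction, and let $N(F):=\#\{(q,p)\in Z:0\leq q<1\}$. This is measurable,
because having a fixed point in a given compact set is a closed condition on
$F$, and the index along a given circle is locally constant. The number of
points of $Z$ with $x\leq q\leq y$ lies between
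$\int_x^{y-1}N(\tau_aF)\dd a$ and $\int_{x-1}^yN(\tau_aF)\dd a$. By the
Ergodic Theorem, almost surely
\begin{equation}\label{erg}
\den Z=\bE N\in[0,\infty],
\end{equation}
and the averages over $[0,\ell]$ have the same limit. By stationarity,
$\bE N>0$ unless $Z$ is almost surely empty.

\begin{proof}[Proof of Theorem \ref{A}]
The existence of a non-isolated fixed point is an invariant event. If it has
probability one, \eqref{erg} gives (1). Otherwise all fixed points are almost
surely isolated. Since $\cT$ is separable and metrizable, Poincar\'e
recurrence gives, almost surely, a sequence $a_n\to+\infty$ with
$\tau_{a_n}F\to F$. Theorem \ref{C} and \eqref{erg} give $\den\Fix_\pm F>0$.
By \eqref{euler} there is $q_0$ such that the indices over $[q_0,q_0+a_n]$ add
up to zero for all large $n$. Every positive index equals $1$ by (T5), so
$\den\Fix_+F\geq\den\Fix_-F$.

If $F$ is ${\rm C}^1$, then $\det(I-{\rm D}F)=2-\tr{\rm D}F$. So the trace is
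$2$ at non-isolated fixed points, at most $2$ on $\Fix_+F$, and at least $2$
on $\Fix_-F$.
\end{proof}

\subsection{The density of fixed points}
We prove the inequalities of Theorem \ref{B}. We may assume that case (2)
holds and that $\bE s(0)>0$. Put $Z:=\Fix F$ in general, and $Z:=\Fix_-F$
under the ${\rm C}^1$ hypothesis. By Theorem \ref{A} it is enough to show that
$\den Z\geq\delta$.

Let $\Lambda(q):=\int_0^qs$. Almost surely $\Lambda(q)/q\to\bE s(0)>0$ as
$q\to\pm\infty$. Fix $t'>t>0$. Given $m$ with $M(m)\leq t$, choose $a<m<b$
with
\[
\Lambda(m)-\Lambda(a)=\Lambda(b)-\Lambda(m)=2t'.
\]
Theorem \ref{D} gives a point of $Z$ whose abscissa $x$ satisfies
$|\Lambda(x)-\Lambda(m)|\leq2t'$. If $|m|\leq\ell$, then
$|x|\leq\ell+o(\ell)$. For each $x$, the set
$\{m:|\Lambda(x)-\Lambda(m)|\leq2t'\}$ has mass $4t'$ for the measure
$s(m)\dd m$. Consequently
\[
\int_{-\ell}^{\ell}s(m)\,\mathbf 1_{\{M(m)\leq t\}}\dd m
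\leq4t'\,\#\{(q,p)\in Z:|q|\leq\ell+o(\ell)\}.
\]
Dividing by $2\ell$, we obtain
$\bE[s(0)\mathbf 1_{\{M(0)\leq t\}}]\leq4t'\den Z$. Let $t'\downarrow t$ and
take the supremum over $t$. \qed

\subsection{Construction of nearly extremal monotone twists}
It remains to show that \eqref{sharp} is optimal. Let $0<\e<1/2$ and
$L:=1+\e$. Let $\beta\geq0$ be smooth, even, supported in $(-\e,\e)$, with
integral $1-\e$. Put $\chi(q):=\tanh(\e^{-1}\sin\pi q)$. On the band
$|Q-q|\leq L$ define
\[
\rho(q,Q):=\frac\e L+(1+\chi(q))\,\beta(Q-q-1)+(1-\chi(q))\,\beta(Q-q+1)>0.
\]
Then $\int\rho\dd Q=2$. Also $\int\rho\dd q=2$, because $\chi$ has period $2$.
Set
\[
p:=-1+\int_{q-L}^Q\rho(q,y)\dd y,\qquad P:=-1+\int_q^{Q+L}\rho(x,Q)\dd x.
\]
The maps $(q,Q)\mapsto(q,p)$ and $(q,Q)\mapsto(Q,P)$ are diffeomorphisms from
the band onto $\cS$, both with Jacobian $\rho$. Hence $F(q,p):=(Q,P)$ is a
smooth $2$-periodic twist, with $\partial_pQ>0$, $Q(q,\pm1)=q\pm L$ and
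$M\equiv L$.

Using $\chi(q+1)=-\chi(q)$, we find that on $\{Q=q\}$
\[
P-p=(\chi*\beta)(q)+(1-\e)\chi(q).
\]
For $|t|<1/2$, the sum $\chi(q+t)+\chi(q-t)$ has the sign of
\[
\sin\pi(q+t)+\sin\pi(q-t)=2\sin\pi q\cos\pi t.
\]
So $P-p$ has the sign of $\sin\pi q$, and $F$ has one fixed point over each
integer and no others.

Consider the random twist $\tau_aF$, with $a$ uniform in $[0,2]$. Its fixed
points have density $1$. By Theorem \ref{A} and periodicity, each sign of the
index has density $1/2$. As $\e\to0$ we have $s(q)\to2$ for $q\notin\bZ$, so
$\delta=\bE s(0)/(4L)\to1/2$. This completes the proof of Theorem \ref{B}.
\qed

\section{Appendix: classical results on maps of the plane}

\begin{enumerate}[(T1)]
\item Let $\Delta,\Delta'$ be closed Jordan domains of equal area whose
boundaries have area zero. Every homeomorphism
$\partial\Delta\to\partial\Delta'$ extends to an area-preserving homeomorphism
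$\Delta\to\Delta'$. This is the Schoenflies theorem followed by the
homeomorphic measures theorem of Oxtoby and Ulam \cite{OU}.
\item An area-preserving homeomorphism of a compact surface which is the
identity near the boundary is a uniform limit of smooth area-preserving
diffeomorphisms with the same property. This is due to Oh \cite{Oh} and to
Sikorav, building on Munkres; see \cite[Sections 1 and 5]{Mu} for the case
with boundary.
\item A smooth compactly supported area-preserving diffeomorphism of $\bR^2$
is joined to the identity by a smooth compactly supported area-preserving
isotopy (Smale \cite{Sm} and Moser \cite{Mo}).
\item (Brouwer's lemma; see \cite[Section 1]{Fr}.) If an orientation
preserving homeomorphism of $\bR^2$ has a periodic point which is not fixed,
then some Jordan curve avoiding the fixed points has index $1$.
\item An isolated fixed point of an area and orientation preserving surface
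homeomorphism has index at most $1$ (Pelikan--Slaminka \cite{PS}; see also
Le Calvez \cite{LC}).
\end{enumerate}

\end{document}
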